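\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{STEP}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Psup}{P_{\sup}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Dense SINR graphs with random powers]{The critical interference-cancellation factor\\ of dense Cox--SINR graphs with random powers}
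\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\bigskip

\begin{quote}
{\small {\bf Abstract:} We study the signal-to-interference plus noise ratio (SINR) graph on a stabilizing Cox point process of intensity $\la$ in $\R^d$, $d\ge2$, with i.i.d.\ powers. Jahnel and T\'obi\'as proved, under moment and dependence conditions, that the critical interference-cancellation factor $\g(\la)$ is positive for large $\la$. We determine its size. First, we give a quantitative lower bound in which their moment and dependence conditions are replaced by finiteness of the interference. For power tails of order $t^{-\alpha}$ we deduce that $\g(\la)$ has order $\la^{1/\alpha-1}$, $1/\log\la$ or $1$, according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. Second, for powers with finite mean we prove a matching upper bound as soon as one of the power distribution, the path-loss function and the directing measure is mildly regular, and we show that it can fail otherwise. Third, for Poisson point processes with bounded or rapidly decaying power tails we find the exact asymptotics of $\g(\la)$.}
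\end{quote}

\section{Introduction}\label{sec-intro}

In Gilbert's model of a radio network~\cite{G61}, two points of a \emph{Poisson point process} (PPP) are linked if they are close to each other. The \emph{SINR graph} of Dousse, Baccelli and Thiran~\cite{DBT05} also accounts for the fact that devices disturb each other. A signal has to overcome the noise plus $\g$ times the total power received from all other devices. For each device intensity $\la$ there is a critical value $\g(\la)$ of this factor, below which the graph percolates and above which it does not.

Most of the literature asks whether $\g(\la)$ is positive. For the planar PPP with constant powers, it is positive whenever the graph without interference is supercritical~\cite{DF06}. T\'obi\'as~\cite{T20} studied \emph{Cox point processes} (CPP), that is, PPPs with a random directing measure $\La$, in the framework of Hirsch, Jahnel and Cali~\cite{HJC19}. L\"offler~\cite{L19} considered unbounded random powers on a PPP. Jahnel and T\'obi\'as~\cite[Theorem 2.1]{JT22} combined these two extensions and proved that $\g(\la)>0$ for all large $\la$. When the path-loss function has unbounded support, their theorem needs a finite range of dependence for $\La$, and exponential moments for both $\La$ and the powers.

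Much less is known about the size of $\g(\la)$, which measures how well a dense network has to suppress interference. For the planar PPP with constant powers, $\g(\la)=O(1/\la)$, and this order is attained if the path-loss function has bounded support; see \cite[Theorem 4]{DBT05} and also~\cite{DT04}. In~\cite{T20} these estimates were extended to planar, finitely dependent directing measures that are locally bounded away from zero, and $\g(\la)\to0$ was shown for more general finitely dependent ones. We know of no earlier result that gives the order of $\g(\la)$ for unbounded powers, or its leading constant in any setting.

\medskip
The present paper is a quantitative strengthening of \cite[Theorem 2.1]{JT22}. The guiding principle is that $\g(\la)$ behaves like the ratio of two explicit quantities: the strongest signal that can be relayed to infinity, and the typical interference. Theorem~\ref{thm-general} gives this as a lower bound, with no moment condition beyond finiteness of the interference, and provides general upper bounds. For polynomial power tails the bounds match and reveal three regimes. In the heaviest one, a single $\g>0$ works for all large intensities. Theorem~\ref{thm-order} gives matching bounds for powers with finite mean. It covers, for instance, all such power distributions and all stabilizing directing measures when the path loss is polynomial or exponential. Theorem~\ref{thm-exact} identifies the leading constant for PPPs. With exponentially distributed powers and path-loss function $\ell$, it reads
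\[
\g(\la)\sim\frac{\ell(0)}{\tau\int_{\R^d}\ell(|x|)\,\dd x}\cdot\frac{\log\la}{\la},
\]
where $\tau$ is the SINR threshold.

Section~\ref{sec-results} contains the model and the results. The conditions on $\La$ are recalled in Section~\ref{sec-stab}, together with examples. Section~\ref{sec-methods} describes the methods, their origins and their limits. The proofs are in Section~\ref{sec-proofs}.

\section{Setting and main results}\label{sec-results}

Let $d\ge2$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm, $B_r(x)$ for closed Euclidean balls and $Q_n(x)=x+[-n/2,n/2]^d$. The centre is omitted if it is the origin $o$. Let $\La$ be a stationary random measure on $\R^d$ with $\E[\La(Q_1)]=1$, and let $\mu\ne\delta_0$ be a probability measure on $[0,\infty)$. Given $\La$, let $\X^\la=\{(X_i,P_i)\}_{i\in I}$ be a PPP with intensity measure $\la\La\otimes\mu$. Its points are \emph{devices}, with positions $X_i$ and \emph{powers} $P_i$. We write $P_o$ for a variable with law $\mu$ and $\Psup\in(0,\infty]$ for its essential supremum.

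Fix $\tau>0$ and $N_o\ge0$. Device $i$ \emph{reaches} device $j\neq i$ if
\begin{equation}\label{SINR}
P_i\ell(|X_i-X_j|)>\tau\Big(N_o+\g\sum_{k\in I\setminus\{i,j\}}P_k\ell(|X_k-X_j|)\Big).
\end{equation}
The sum is called the \emph{interference}. In the \emph{SINR graph} $G_\g(\X^\la)$, two devices are adjacent if each reaches the other. The graph \emph{percolates} if it has an infinite component, and
\[
\g(\la)=\sup\{\g>0\colon\P(G_\g(\X^\la)\text{ percolates})>0\},\qquad\sup\emptyset=0 .
\]
\emph{Throughout the paper, $\La$ is stabilizing} (Definition~\ref{def-stab}) \emph{and $\ell\colon[0,\infty)\to[0,\infty)$ is continuous and non-increasing, with $\|\ell\|_1:=\int_{\R^d}\ell(|x|)\,\dd x\in(0,\infty)$.}

Put $q(t)=\sup\{p\ge0\colon\P(P_o\ge p)\ge1/t\}$ for $t\ge1$, and $q(t)=0$ for $t<1$. This is the typical size of the largest of $t$ powers, and
\begin{equation}\label{quantile}
\P(P_o>q(t))\le1/t\quad(t>0),\qquad\P(P_o\ge q(t))\ge1/t\quad(t\ge1).
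\end{equation}
For $h>0$ let $\phi_h(r)=\E[1\wedge (P_o\ell(r)/h)]$ and $\Phi(h)=\int_{\R^d}\phi_h(|x|)\,\dd x$. The \emph{signal scale} and the \emph{interference scale} are the non-decreasing functions
\[
S(\la)=\sup_{r>0}\ell(r)\,q(\la r^d),\qquad J(\la)=\inf\{h>0\colon\la\Phi(h)\le1\}.
\]
The lower bounds use two conditions.
\begin{itemize}
\item[(F)] $\Phi(1)<\infty$.
\item[(C)] $\Psup\,\ell(r_\La)>\tau N_o$, with the convention $\infty\cdot0=0$. Here $r_\La=0$ if $\La$ is asymptotically essentially connected (Definition~\ref{def-aec}). Otherwise $r_\La$ is a finite constant that depends only on $\La$ and is fixed in Section~\ref{sec-lower}.
\end{itemize}
Condition (F) is Campbell's criterion for finite interference, and it holds if $\E[P_o]<\infty$ or $\ell$ has bounded support. For $\Psup=\infty$, condition (C) holds if $\ell$ has unbounded support, if $\La$ is asymptotically essentially connected, or if the support of $\ell$ is large enough. These are the three cases of \cite[Theorem 2.1]{JT22} without their moment and dependence assumptions.

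Under (F), the function $\Phi$ is positive, continuous and tends to zero, so $\la\Phi(J(\la))=1$ for large $\la$. Also $S(\la)<\infty$, because $\Phi(h)\ge|B_1|/\la$ whenever $h=\ell(r)q(\la r^d)>0$. Finally, since $h\Phi(h)\uparrow\E[P_o]\|\ell\|_1$,
\begin{equation}\label{J-linear}
J(\la)\sim\la\,\E[P_o]\,\|\ell\|_1\qquad\text{if }\E[P_o]<\infty .
\end{equation}
In the following statements, $c,C\in(0,\infty)$ do not depend on $\la$, and $f\asymp g$ means that $f/g$ is eventually bounded away from $0$ and $\infty$.

\begin{thm}\label{thm-general}
There are $c,C$ such that the following hold for all sufficiently large $\la$.
\begin{enumerate}
\item Under {\rm(F)} and {\rm(C)}, we have $\displaystyle\g(\la)\ge c\,\frac{S(c\la)}{J(C\la)}>0$.
\item If $\ell$ has bounded support, then $\displaystyle\g(\la)\le C\,\frac{S(C\la)}{J(c\la)}$.
\item In all cases, $\displaystyle\g(\la)\le\frac{C}{\E[P_o\wedge\sqrt\la]}\,\sup_{t\ge\la}\frac{q(t)}t$.
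\end{enumerate}
\end{thm}

In particular, $\g(\la)\to0$ whenever $\E[P_o]<\infty$. Heavy tails can prevent this decay.

\begin{cor}\label{cor-tails}
Assume {\rm(F)}, {\rm(C)} and $\P(P_o>t)\asymp t^{-\alpha}$ for some $\alpha>0$. Then
\[
\g(\la)\asymp\begin{cases}\la^{1/\alpha-1}&\text{if }\alpha>1,\\ 1/\log\la&\text{if }\alpha=1,\\ 1&\text{if }\alpha<1.\end{cases}
\]
Here {\rm(F)} is automatic for $\alpha>1$. For $\alpha=1$ and $\alpha<1$ it says that $\ell|\log\ell|$ and $\ell^\alpha$, respectively, are integrable as radial functions on $\R^d$.
\end{cor}

Our second main result concerns arbitrary powers with finite mean.

\begin{thm}\label{thm-order}
Assume $\E[P_o]<\infty$, {\rm(C)} and at least one of the following conditions.
\begin{itemize}
\item[(R1)] There is $a\geq 1$ such that $q(t)/t\le a\,q(s)/s$ for all $t\ge s\ge a$.
\item[(R2)] There is $\nu\ge1$ such that $\ell(s^\nu t)\le\ell(s)\ell(t)$ for all $s,t\ge\nu$.
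\item[(R3)] There are $n,a>0$ such that $\La(Q_n)\ge a$ almost surely.
\end{itemize}
Then there are $c,C$ such that, for all sufficiently large $\la$,
\begin{equation}\label{order}
c\,\frac{S(c\la)}\la\le\g(\la)\le C\,\frac{S(C\la)}\la .
\end{equation}
Under {\rm(R1)} we have $\g(\la)\asymp q(\la)/\la$.
\end{thm}

Each of these conditions restricts only one of $\mu$, $\ell$ and $\La$, and the lower bound needs none of them. One might therefore expect \eqref{order} to hold in general. This is false, even under the hypotheses of \cite[Theorem 2.1(1)]{JT22}.

\begin{prop}\label{prop-counter}
There exist a finitely dependent $\La$ with a bounded, positive density, a strictly decreasing $\ell$, and an unbounded $P_o$ with all exponential moments, such that $\limsup_{\la\to\infty}\la\g(\la)/S(C\la)=\infty$ for every $C>0$.
\end{prop}

The PPP satisfies (R3). So for these $\mu$ and $\ell$, the directing measure changes the order of $\g(\la)$.

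Our third main result gives the leading constant. Recall that $q$ is \emph{slowly varying} if $q(at)/q(t)\to1$ as $t\to\infty$ for every $a>0$. This implies $\E[P_o]=\int_1^\infty q(t)t^{-2}\,\dd t<\infty$.

\begin{thm}\label{thm-exact}
Let $\La(\dd x)=\dd x$, let $q$ be slowly varying and let $\Psup\ell(0)>\tau N_o$. Then
\[
\g(\la)\sim\frac{\ell(0)\,q(\la)-\tau N_o}{\tau\,\E[P_o]\,\|\ell\|_1\,\la}\qquad\text{as }\la\to\infty .
\]
\end{thm}

For constant powers $p$ this says that $\la\g(\la)\to(p\ell(0)-\tau N_o)/(\tau p\|\ell\|_1)$.

\section{Stabilization, connectedness and examples}\label{sec-stab}

The next two notions are due to~\cite{HJC19}. We write $\La_B$ for the restriction of $\La$ to $B$.

\begin{defn}\label{def-stab}
$\La$ is \emph{stabilizing} if there is a random field $(R_y)_{y\in\R^d}$, jointly stationary with $\La$, for which $R(B):=\sup_{y\in B\cap\mathbb Q^d}R_y$ has two properties. First, $\P(R(Q_n)<n)\to1$ as $n\to\infty$. Second, for $n\ge1$, bounded measurable $f\ge0$ and finitely many points $x$ at mutual $\|\cdot\|$-distance greater than $3n$, the variables $f(\La_{Q_n(x)})\one\{R(Q_n(x))<n\}$ are independent.
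\end{defn}

In~\cite{JT22} the distance is Euclidean, which gives a formally stronger condition.

\begin{defn}\label{def-aec}
A stabilizing $\La$ is \emph{asymptotically essentially connected} if, for all large $n$, the following holds on $\{R(Q_{2n})<n/2\}$. The set $\supp\La_{Q_n}$ has a connected component of diameter at least $n/3$, and all of its components of diameter at least $n/9$ lie in a single component of $\supp\La_{Q_{2n}}$.
\end{defn}

Finitely dependent measures are stabilizing, with constant $R$. If they also have full support, they are asymptotically essentially connected. The edge-length measure of a Poisson--Voronoi tessellation is asymptotically essentially connected \cite[Section 3.1]{HJC19}, but not finitely dependent.

Bounded, exponential, gamma, Weibull and log-normal powers have slowly varying $q$. By Potter's bounds \cite[Theorem 1.5.6]{BGT87}, condition (R1) holds for these, and for regularly varying tails with $\alpha>1$. Condition (R2) holds if $\ell$ has bounded support, is regularly varying, or equals $\exp(-ar^\beta)$ with $a,\beta>0$.

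For example, take a Poisson--Voronoi street system, $\ell(r)=1\wedge r^{-a}$ with $a>d$, and exponential powers. This case is not covered by~\cite{JT22}. Theorem~\ref{thm-order} gives $\g(\la)\asymp(\log\la)/\la$.

\section{Methods and discussion}\label{sec-methods}

\subsection{Strategy of proof and discussion for the lower bounds}
As in~\cite{JT22}, we look for an infinite path among the devices of high power. To get the right order we thin as much as possible: for links of length $r$, we use only powers of at least $q(c\la r^d)$. As in~\cite{T20}, the interference is split into a near and a far part. Short links along the support of $\La$ are built as in \cite[Section 5.2]{HJC19}.

In \cite{DF06,T20,JT22} the far part is controlled by an exponential Markov inequality. We replace this by Proposition~\ref{prop-far}, which uses only a truncated first moment and is uniform in $\la$, $\mu$ and $\ell$. Its closest relatives are the theorems of Ahlberg, Tassion and Teixeira~\cite{ATT18} and of Penrose~\cite{P18} on the vacant set of the Poisson--Boolean model under the minimal moment condition. The binary trees of separated boxes come from Sznitman~\cite{S12} and R\'ath~\cite{R15}. Two further difficulties arise here. The contributions of different scales add up, so we run a recursion for expected excesses instead of probabilities. Moreover, stabilization comes with no rate. We compensate by extracting a summable sequence from the monotonicity of $\E[(\La(Q_n)/n^d)^{1/2}]$ along the scales.

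\subsection{Strategy of proof and discussion for the upper bounds}
Deleting devices never destroys an edge between the remaining ones, so a crossing of a box can be tested inside that box. If $\g$ is too large, a box of fixed size is likely to contain no edge at all. We carry this to all scales with the renormalization inequality of Gou\'er\'e~\cite{G08}; see Jacob, Jahnel and L\"uchtrath~\cite{JJL24} for a general version that includes non-monotone graphs. The main task is to exclude long edges, which a powerful device could form by sitting in a region where $\La$ is small. Conditions (R1)--(R3) make this unprofitable, and Proposition~\ref{prop-counter} exploits it.

\subsection{What is not determined}
We do not obtain a leading constant for general CPPs or for polynomial tails. We expect it to involve the percolation threshold of a limiting model. If $\ell$ has unbounded support and neither Corollary~\ref{cor-tails} nor Theorem~\ref{thm-order} applies, we have the bounds of Theorem~\ref{thm-general}, which we do not claim to match.

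\section{Proofs}\label{sec-proofs}

\subsection{Independence and scales}
We take $\X^\la$ to be conditionally Poisson given $(\La,R)$, and we apply the Mecke formula \cite[Theorem 4.1]{LP17} conditionally. The boundary of a fixed cube almost surely has no mass. Call $Q_n(x)$ \emph{stable} if $R(Q_n(x))<n$. Covering by boundedly many cubes with rational centres shows that $\sup_x\P(R(Q_{an}(x))\ge n)\to0$ for each fixed $a$. A variable or event is \emph{local in} a cube if it is determined by the restrictions of $\La$ and $\X^\la$ to that cube.

\begin{lem}\label{lem-indep}
\begin{enumerate}
\item Let $Q^1,Q^2,\dots$ be finitely many cubes of side $n\ge1$ whose centres have mutual $\|\cdot\|$-distance greater than $3n$. Let $\xi_i$ be local in $Q^i$. Then the pairs $(\one\{Q^i\text{ stable}\},\,\xi_i\one\{Q^i\text{ stable}\})$ are independent.
\item There is $\eps_*=\eps_*(d)\in(0,1/2)$ with the following property. Divide a cube into $(4N)^d$ congruent subcubes of side at least $1$. Call a subcube irregular if it is unstable or a given event local in it fails. If each subcube is irregular with probability at most $\eps_*$, then the probability that more than a fraction $1/16$ of them are irregular is at most $\exp(-N^d)$.
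\end{enumerate}
\end{lem}

\begin{proof}
In Definition~\ref{def-stab}, let $f$ be a Borel injection from the space of locally finite measures into $[1,2]$. The independent variables $F_i=f(\La_{Q^i})\one\{Q^i\text{ stable}\}$ tell whether $Q^i$ is stable and, if so, determine $\La_{Q^i}$. Given $(\La,R)$, the pairs in (1) are independent, and the conditional law of the $i$-th pair is a function of $F_i$. This proves (1).

For (2), sort the subcubes into $4^d$ classes by their indices modulo $4$, and apply (1) in each class. The probability is at most $4^d(2\eps_*^{1/16})^{N^d}$.
\end{proof}

Part (1), applied to two distant large cubes, shows that $(\La,\X^\la)$ is mixing. Hence percolation has probability $0$ or $1$. Also, by the spatial ergodic theorem, $\La(Q_n)/n^d\to1$ almost surely.

Given a base scale $\rho\ge1$, put $\rho_k=100^k\rho$. A \emph{node} of level $k\ge0$ is a pair $v=(k,x)$ with $x\in\rho_k\Z^d$, and its box is $Q_v=Q_{10\rho_k}(x)$. For $k\geq 1$ its \emph{children} are the nodes $(k-1,y)$ with $\|y-x\|\le2\rho_k$. There are $K:=401^{2d}$ ordered pairs of children. Every descendant of $v$ has its centre within $\|\cdot\|$-distance $3\rho_k$ of $x$, and its box inside $Q_v$. Two nodes of level $k$ are \emph{separated} if their centres have $\|\cdot\|$-distance at least $40\rho_k$. Lemma~\ref{lem-indep}(1) applies to the boxes of pairwise separated nodes. If two nodes are separated, then any descendant of the one is separated from any descendant of the other on the same level.

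\subsection{Control of the far interference}

\begin{prop}\label{prop-far}
There are $\eps_0>0$, depending only on $d$, and $\rho_*$, depending only on $\La$, with the following property. Let $\rho\ge\rho_*$ and $\la,h>0$ satisfy
\begin{equation}\label{far}
\la\int_{|z|>\rho/2}\phi_h(|z|)\,\dd z\le\eps_0 .
\end{equation}
For $x\in\rho\Z^d$, let $A_x$ be an event local in $Q_{10\rho}(x)$ with $\P(A_x^{\rm c})\le\eps_0$. Call $x$ open if $A_x$ holds and
\[
\sum_{i\colon|X_i-y|>\rho}P_i\ell(|X_i-y|)\le h\qquad\text{for all }y\in Q_{6\rho}(x).
\]
Then almost surely there is an infinite self-avoiding nearest-neighbour path of open sites.
\end{prop}

The proof has four steps. For a family $Y=(Y_v)$ of non-negative variables indexed by the nodes, define $W^Y_v=Y_v$ on level $0$, and on higher levels
\[
W^Y_v=Y_v+\max\big\{W^Y_u\wedge W^Y_{u'}\colon u,u'\text{ separated children of }v\big\}.
\]
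In the first two steps, $(v_n)$ is any deterministic sequence of nodes with $v_n$ of level $n$.

\begin{step}A recursion under independence.\end{step}

\begin{lem}\label{lem-rec1}
Suppose that $\E[Y_v]\le y_k$ on level $k$, where $\sum_ky_k<\infty$, and that $W^Y_u$ and $W^Y_{u'}$ are independent for separated $u,u'$. Then $\limsup_nW^Y_{v_n}\le4K\sum_ky_k$ almost surely.
\end{lem}

\begin{proof}
Write $W=W^Y$. Put $e_0=y_0$, $e_{n+1}=y_{n+1}+e_n/2$ and $t_n=2K\sum_{j<n}e_j$. We claim that $\E[(W_v-t_n)_+]\le e_n$ on level $n$. This is clear for $n=0$. If it holds for $n$, then $\P(W_u>t_{n+1})\le1/(2K)$ on level $n$ by Markov's inequality. For $v$ of level $n+1$,
\[
(W_v-t_{n+1})_+\le Y_v+\sum_{u,u'}(W_u-t_n)_+\one\{W_{u'}>t_{n+1}\},
\]
where the sum is over separated children. Taking expectations gives the claim for $n+1$. Since $\sum_ne_n=2\sum_ky_k$, we get $(W_{v_n}-t_n)_+\to0$ almost surely, and $t_n\le4K\sum_ky_k$.
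\end{proof}

\begin{step}A recursion under stabilization.\end{step}

Here we need slightly more than summability of the means.

\begin{lem}\label{lem-rec2}
There is $\eta_0=\eta_0(d)\in(0,1)$ with the following property. Suppose that each $Q_v$ is unstable with probability at most $1/(6K)$. Let $Z_v\in[0,1]$ be local in $Q_v$, with $\E[Z_v]\le b_k^{5/4}$ on level $k$, where $0<b_k\le2b_{k+1}$ and $\sum_kb_k\le\eta_0$. Then $\limsup_nW^Z_{v_n}\le\sum_kb_k$ almost surely.
\end{lem}

\begin{proof}
Write $W=W^Z$ and $t_n=\sum_{j<n}b_j$. Note that $W_v$ is local in $Q_v$. It suffices to prove, by strong induction on $n$, that
\begin{equation}\label{excess}
\E[1\wedge(W_v-t_n)_+]\le b_n^{9/8}\qquad\text{for all $v$ of level $n$.}
\end{equation}

Fix $v$ of level $n$. A \emph{tree of depth} $m\le n$ is obtained by choosing two separated children of $v$, then two separated children of each of these, and so on for $m$ generations. There are at most $K^{2^m-1}$ such trees, and each has $2^m$ pairwise separated leaves. By Lemma~\ref{lem-indep}(1), the probability that some tree of depth $m$ has at most one leaf with a stable box is at most
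\[
K^{2^m-1}\,2^m\,(6K)^{-(2^m-1)}\le3^{-(2^m-1)}.
\]
Let $m_*$ be the least $m\in\{1,\dots,n\}$ such that every tree of depth $m$ has at least two leaves with stable boxes. Put $m_*=n+1$ if there is no such $m$. Then $\P(m_*\ge m)\le\pi_m:=3^{1-2^{m-1}}$.

For $1\le m\le n+1$, let $U_m$ be the maximum of $Z_u$ over the descendants $u$ of $v$ of level $n-m+1$, where $U_1=Z_v$. For $1\le m\le n$, let $V_m$ be the maximum of
\[
\big(1\wedge(W_u-t_{n-m})_+\big)\,\one\{W_{u'}>t_n\}\,\one\{Q_u\text{ and }Q_{u'}\text{ stable}\}
\]
over separated descendants $u,u'$ of level $n-m$. Consider the tree that chooses a maximizing pair in the definition of $W$ at each node. For each node $u$ of this tree, $W_v$ is at most $W_u$ plus the sum of $Z$ over the ancestors of $u$ in the tree. We use this for two stable leaves at depth $m_*$, or for any leaf of level $0$ if $m_*=n+1$, and obtain
\[
1\wedge(W_v-t_n)_+\le\sum_{m=1}^{n+1}U_m\one\{m_*\ge m\}+\sum_{m=1}^nV_m\one\{m_*=m\}.
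\]

Since $t_n-t_{n-m}\ge b_{n-m}$, the induction hypothesis gives $\P(W_{u'}>t_n)\le b_{n-m}^{1/8}$ on level $n-m$. By Lemma~\ref{lem-indep}(1), $\E[V_m]\le K^mb_{n-m}^{5/4}$. Also $\E[U_m]\le K^mb_{n-m+1}^{5/4}$. Both bounds are at most $(4K)^mb_n^{5/4}$, and $U_m,V_m\le1$. Using $s\wedge t\le s^{19/20}t^{1/20}$, we find
\[
\E[1\wedge(W_v-t_n)_+]\le2\sum_{m\ge1}\min\big\{(4K)^mb_n^{5/4},\pi_m\big\}\le2b_n^{19/16}\sum_{m\ge1}(4K)^m\pi_m^{1/20}.
\]
The last series converges and depends only on $d$. So \eqref{excess} follows if $\eta_0$ is small. The argument includes the case $n=0$.
\end{proof}

\begin{step}Boxes of high density.\end{step}

Let $D_v=\La(Q_v)/|Q_v|$, and let $g_k=\E[\sqrt{D_v}]\le1$ for $v$ of level $k$.

\begin{lem}\label{lem-dense}
The sequence $(g_k)$ is non-decreasing. If $\rho$ is large enough, depending only on $\La$, then for all $v$ of level $k$, all $1\le m\le k$ and all $a\ge0$,
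\[
\E\big[(1\wedge aD_v)\one\{D_v>64\}\big]\le2\sqrt a\,(g_k-g_{k-m})+\exp(-4^m).
\]
\end{lem}

\begin{proof}
Divide $Q_v$ into $100^{md}$ cubes of side $10\rho_{k-m}$, and let $\zeta$ be the average of the square roots of their $\La$-densities. Then $\E[\zeta]=g_{k-m}$, and $\zeta\le\sqrt{D_v}$ by concavity. This gives the monotonicity.

Call a subcube irregular if it is unstable or has density above $4$. For large $\rho$, Lemma~\ref{lem-indep}(2) shows that at most a fraction $1/16$ are irregular, except with probability $\exp(-4^m)$. In that case $\zeta\le2+\sqrt{D_v}/4$ by the Cauchy--Schwarz inequality. If moreover $D_v>64$, then $\zeta\le\sqrt{D_v}/2$, and so $1\wedge aD_v\le\sqrt{aD_v}\le2\sqrt a\,(\sqrt{D_v}-\zeta)$. Now take expectations.
\end{proof}

\begin{step}Conclusion.\end{step}

\begin{proof}[Proof of Proposition~\ref{prop-far}]
For $v$ of level $k\ge1$ put
\[
T_v=1\wedge\Big(\frac{\ell(\rho_{k-1})}h\sum_{X_i\in Q_v}P_i\Big),\qquad Y_v=T_v\one\{D_v\le64\},\qquad Z_v=T_v\one\{D_v>64\}.
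\]
For $v=(0,x)$ put $Y_v=0$ and $Z_v=\one_{A_x^{\rm c}}$. As $1\wedge\cdot$ is subadditive,
\[
\E[T_v\mid\La]\le1\wedge a_kD_v,\qquad\text{where }a_k=\la(10\rho_k)^d\phi_h(\rho_{k-1}).
\]
Comparing with the annuli $\{\rho_{k-1}/2<|z|\le\rho_{k-1}\}$ in \eqref{far} gives $\sum_{k\ge1}a_k\le C_d\eps_0$. Let $\eta=\eta(d)$ be small, and choose $\eps_0\le\eta^{5/4}$ with $C_d\eps_0\le\eta$. Lemma~\ref{lem-rec1}, applied conditionally on $\La$, yields $\limsup_nW^Y_{v_n}\le256K\eta$.

For $Z$, put $b_0=\eta$ and $b_k=b_{k-1}/2+a_k+g_k-g_{k-1}$. Since $g_0\to1$ as $\rho\to\infty$, we have $\sum_kb_k\le6\eta$ for large $\rho$. Moreover,
\[
b_k\ge2^{-k}\eta,\qquad a_k\le b_k,\qquad g_k-g_{k-m}\le2^mb_k .
\]
Let $m=\lceil\frac18\log_2(1/b_k)\rceil$. There is $k_0=k_0(\eta)$ such that $1\le m\le k$ for all $k\ge k_0$. For such $k$ and small $\eta$, Lemma~\ref{lem-dense} gives
\[
\E[Z_v]\le4b_k^{11/8}+\exp\big(-b_k^{-1/4}\big)\le b_k^{5/4}.
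\]
For $1\le k<k_0$ we have $\E[Z_v]\le\P(D_v>64)\le(2^{-k_0}\eta)^{5/4}$ if $\rho$ is large. For $k=0$ we have $\E[Z_v]\le\eps_0\le b_0^{5/4}$. So for large $\rho$, Lemma~\ref{lem-rec2} yields $\limsup_nW^Z_{v_n}\le6\eta$. All requirements on $\rho$ depend only on $\La$.

We may assume $(256K+6)\eta<1$. Note that $\sum_kT_{(k,o)}$ has finite mean. Hence almost surely, for all large $n$, each of the $601^d$ nodes $v=(n,x)$ with $\|x\|\le3\rho_{n+1}$ satisfies
\begin{equation}\label{budget}
W^Y_v+W^Z_v+\sum_{k>n}T_{(k,o)}<1 .
\end{equation}

In the rest of the proof, distances between sites refer to $\|\cdot\|$. Suppose that the plane $\rho(\Z^2\times\{0\}^{d-2})$ contains no infinite open path. By planar duality, it contains $*$-connected circuits of non-open sites around $o$ with arbitrarily large diameter. Take such a circuit $\mathcal C$ with diameter in $[3\rho_n,3\rho_{n+1})$, where $n$ is so large that \eqref{budget} holds. Say that a node $(k,x)$ is \emph{hit} if $\mathcal C$ has a site within distance $\rho_k/2$ of $x$. One of the nodes in \eqref{budget} is hit; call it $u_n$.

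If $v=(k,x)$ is hit and $1\le k\le n$, then $\mathcal C$ has sites at distances $\rho_k/2$, $\rho_k$ and $3\rho_k/2$ from $x$. The nearest nodes of level $k-1$ are three pairwise separated children of $v$, and all are hit. At most one of them has $W^Y_u>W^Y_v-Y_v$, and at most one has $W^Z_u>W^Z_v-Z_v$. We pass to a child with neither property. Iterating gives hit nodes $u_n,u_{n-1},\dots,u_0=(0,x)$, and in particular $x\in\mathcal C$. With $u_k=(k,o)$ for $k>n$, inequality \eqref{budget} implies
\[
\one_{A_x^{\rm c}}+\sum_{k\ge1}T_{u_k}<1 .
\]
Thus $A_x$ holds, and no truncation is active in any $T_{u_k}$. For $y\in Q_{6\rho}(x)$ and $k\ge1$ we have $B_{\rho_k}(y)\subseteq Q_{u_k}$. So the devices with $\rho_{k-1}<|X_i-y|\le\rho_k$ contribute at most $hT_{u_k}$ at $y$. Therefore $x$ is open, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-general} Part (1)}\label{sec-lower}

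We first construct paths with long links. Let $H=\{y\in\R^d\colon\La(\cdot+y)\in\mathcal H\}$ for a measurable set $\mathcal H$ of measures, and assume that $\theta:=\E[\La(H\cap Q_1)]>0$.

\begin{lem}\label{lem-long}
There are $\eps_1>0$, depending only on $d$, and $r_H,C_H>1$, depending only on $\La$ and $\mathcal H$, with the following property. If $r\ge r_H$ and $\la,h>0$ satisfy
\[
\la\int_{|z|>r/(4d)}\phi_h(|z|)\,\dd z\le\eps_1\quad\text{and}\quad\la\sup_{y\in H}\int\phi_h(|z-y|)\,\La(\dd z)\le\eps_1\ \text{ a.s.},
\]
then $2h\tau\g(\la)\ge\ell(r)\,q(\la r^d/C_H)-\tau N_o$.
\end{lem}

\begin{proof}
Choose $a\ge1$ with $\e^{-a}\le\eps_0/4$. Put $\eps_1=\eps_0/(2a)$, $\rho=r/(2d)$, $C_H=a(2d)^d/\theta$ and $t=\la r^d/C_H$. We may assume $t\ge1$. Call a device $j$ a \emph{relay} if $P_j\ge q(t)$ and the total power it receives from the other devices in $B_\rho(X_j)$ is at most $h$. Let $A_x$ be the event that $Q_\rho(x)$ contains a relay.

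By \eqref{quantile}, we can thin the devices of power at least $q(t)$ independently so that each device is retained with overall probability $1/t$. Given $\La$, the number of retained devices in $H\cap Q_\rho(x)$ is Poisson with parameter $a\La(H\cap Q_\rho(x))/(\theta\rho^d)$. This parameter has mean $a$, and by the ergodic theorem it tends to $a$ in probability. So for large $\rho$ the number is zero with probability at most $\eps_0/2$. Given $\La$, the total power received at a point $y\in H$ exceeds $h$ with probability at most $\la\int\phi_h(|z-y|)\La(\dd z)\le\eps_1$. By the Mecke formula, the expected number of retained devices in $H\cap Q_\rho(x)$ that are not relays is at most $a\eps_1$. Hence $\P(A_x^{\rm c})\le\eps_0$.

Proposition~\ref{prop-far} now gives an infinite sequence of distinct relays, each receiving total power at most $2h$ from the other devices. Consecutive ones are at distance at most $\sqrt{d+3}\,\rho\le r$. They are adjacent as soon as $\tau(N_o+2\g h)<\ell(r)q(t)$.
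\end{proof}

For asymptotically essentially connected $\La$, arbitrarily short links can be used as well.

\begin{lem}\label{lem-short}
Let $\La$ be asymptotically essentially connected and let $r>0$. For each sufficiently large $\rho$ there is $M$ with the following property. If $\la\ge M$ and $h,h'>0$ satisfy \eqref{far} and
\begin{equation}\label{near}
\P\Big(\sup_{y\in Q_{6\rho}}\sum_{X_i\in Q_{10\rho}}P_i\ell(|X_i-y|)>h'\Big)\le\eps_0/3,
\end{equation}
then $(h+h')\tau\g(\la)\ge\ell(r)\,q(\la/M)-\tau N_o$.
\end{lem}

\begin{proof}
Call a device \emph{strong} if its power is at least $q(\la/M)$. Let $A_x$ be the translate by $x$ of the intersection of the following three events.
\begin{itemize}
\item[(i)] The set $\supp\La_{Q_\rho}$ has a component of diameter at least $\rho/3$, and all components of $\supp\La_{Q_{3\rho}}$ of diameter at least $\rho/3$ lie in one component of $\supp\La_{Q_{6\rho}}$.
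\item[(ii)] Each point of $\supp\La_{Q_{6\rho}}$ is at distance less than $r/2$ from a strong device in $Q_{6\rho}$.
\item[(iii)] The supremum in \eqref{near} is at most $h'$.
\end{itemize}
By Definition~\ref{def-aec} with $n=\rho$ and $n=3\rho$, (i) fails with probability at most $\eps_0/3$ for large $\rho$. For (ii), tile $Q_{6\rho}$ with finitely many closed cubes $Q$ of diameter less than $r/2$. The tiles of positive mass cover the support. By \eqref{quantile}, (ii) fails with probability at most $\sum_Q\E[\e^{-M\La(Q)}\one\{\La(Q)>0\}]$, which is at most $\eps_0/3$ for large $M$.

So Proposition~\ref{prop-far} gives an infinite open path. By (i), the large components of the supports in the cubes $Q_\rho(x)$ along this path are joined into an unbounded connected set. By (ii) and (iii), this set is covered by open balls of radius $r/2$ around strong devices that receive total power at most $h+h'$. The intersection graph of these balls has an infinite component. Its edges belong to $G_\g(\X^\la)$ if $\tau(N_o+\g(h+h'))<\ell(r)q(\la/M)$.
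\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general} Part {\rm(1)}]
Let $H=\{y\colon\La(B_s(y))\le as^d\text{ for all }s\ge1\}$. By the ergodic theorem, $H\uparrow\R^d$ almost surely as $a\uparrow\infty$. Fix $a$ such that $\theta>0$. If $\La$ is not asymptotically essentially connected, we define $r_\La=r_H$.

Since $\phi_h(r)\ge\phi_h(0)\ell(r)/\ell(0)$, we have $\phi_h(0)\le\ell(0)\Phi(h)/\|\ell\|_1$. For $y\in H$, integrating over the level sets of $\phi_h$ therefore gives
\[
\int\phi_h(|z-y|)\,\La(\dd z)\le a\big(\phi_h(0)+\Phi(h)/|B_1|\big)\le C\Phi(h).
\]
Take $h=J(C_1\la)$, so that $\la\Phi(h)=1/C_1$. For large $C_1$, Lemma~\ref{lem-long} shows that
\begin{equation}\label{lower-r}
2\tau J(C_1\la)\,\g(\la)\ge\ell(r)\,q(\la r^d/C_1)-\tau N_o
\end{equation}
for all $r\ge r_H$ and all large $\la$.

Next we find $r_o>0$ with $\Psup\ell(r_o)>\tau N_o$ for which \eqref{lower-r} holds. If $\La$ is not asymptotically essentially connected, take $r_o=r_H$. Otherwise, (C) and continuity of $\ell$ give $r_o>0$ with $\Psup\ell(r_o)>\tau N_o$. We apply Lemma~\ref{lem-short} with $r=r_o$, a fixed large $\rho$ and $h'=h$. The probability in \eqref{near} is at most $\la(10\rho)^d\phi_h(0)\le C/C_1$. So after enlarging $C_1$, \eqref{lower-r} holds for $r=r_o$ too.

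Let $S_*$ be the supremum of $\ell(r)q(\la r^d/C_1)$ over $r\in\{r_o\}\cup[r_H,\infty)$. Since $q(t)\uparrow\Psup$, there is $\delta>0$ with $\tau N_o\le(1-\delta)S_*$ for large $\la$. Hence $2\tau J(C_1\la)\g(\la)\ge\delta S_*$. Put $c=(1\wedge r_o/r_H)^d/C_1$. For $r<r_H$ we have $\ell(r)q(c\la r^d)\le\ell(0)q(\la r_o^d/C_1)$. Thus $0<S(c\la)\le S_*\ell(0)/\ell(r_o)$ for large $\la$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-general} Parts (2), (3) and of Corollary~\ref{cor-tails}}

Fix $\delta_o>0$ with $\ell(\delta_o)>0$. We will repeatedly use that
\begin{equation}\label{S-q}
S(\la)\ge\ell(\delta_o)\,q(\delta_o^d\la).
\end{equation}
For a truncation level $\kappa>0$, let $w=\la\E[P_o\wedge\kappa]$ and $\Sigma(B)=\sum_{X_i\in B}(P_i\wedge\kappa)$. Apply Markov's inequality to $\e^{-\Sigma(B)/\kappa}$, and use the Poisson Laplace functional and $1-\e^{-u}\ge u/2$ on $[0,1]$. This gives
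\begin{equation}\label{laplace}
\P(\Sigma(B)\le sw\mid\La)\le\exp\big(-(\La(B)/2-s)\,w/\kappa\big),\qquad s>0.
\end{equation}
Except in the proof of Part (2), we take $\kappa=\sqrt\la$. Then $w\ge c\la$ and $w/\kappa\ge c\sqrt\la$ for $\la\ge1$.

Fix $\sigma\ge1$ so large that, for each cube of side $\sigma$, the probability of being unstable or having mass below $4$ is at most $\eps_*/2$. Under (R3) we also require the mass to be at least $4$ almost surely. The cubes $\sigma(x+[0,1]^d)$, $x\in\Z^d$, are called \emph{cells}. A cell $z$ is \emph{rich} if $\Sigma(z)>w$, and \emph{poor} otherwise. By \eqref{laplace} there is $M_0\ge4$ such that, whenever $w/\kappa\ge M_0$,
\begin{equation}\label{poor}
\P(z\text{ is poor or unstable})\le\eps_*,\qquad\E\big[\La(z)^2\one\{z\text{ poor}\}\big]\le C.
\end{equation}
From now on we assume that $w/\kappa\ge M_0$ and that $\rho$ is an integer multiple of $4d\sigma$. Removing two devices lowers $\Sigma$ by at most $2\kappa\le w/2$. In estimates for cells and nodes, $c$ and $C$ do not depend on $\la$, $\g$, $\rho$ or the node.

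Let $G_v$ be the SINR graph of the devices in $Q_v$, with all other devices deleted. Let $v$ have level $k\ge1$ and write $r=\rho_{k-1}$. Divide $Q_v$ into $(1000d)^d$ cubes of side $r/d$. Call $v$ \emph{full} if at least half of the cells in each of them are rich. By Lemma~\ref{lem-indep}(2), this fails with probability at most $C\exp(-cr^d)$. If $v$ is full, every interference in $G_v$ is at least $c_1\ell(r)wr^d$, where $c_1=(d\sigma)^{-d}/4$. By \eqref{SINR},
\begin{equation}\label{long-edge}
\text{for full $v$, both ends of any edge of $G_v$ longer than $r$ have power above $c_1\tau\g wr^d$.}
\end{equation}
Let $L_v$ be the event that $G_v$ has an edge longer than $r$. Then
\begin{equation}\label{Lv}
\P(L_v)\le C\exp(-cr^d)+1000^d\beta(r),\qquad\text{where }\beta(r)=\la r^d\,\P(P_o>c_1\tau\g wr^d).
\end{equation}

\begin{lem}\label{lem-criterion}
Put $\eps_2=1/(9K)$, and let $\rho$ be so large that each $Q_v$ is unstable with probability at most $\eps_2$. Suppose that $\g>0$ satisfies the following conditions.
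\begin{itemize}
\item[(a)] The probability that $G_{(0,o)}$ has an edge with an end in $Q_\rho$ is at most $\eps_2$.
\item[(b)] $\P(L_v)\le\eps_2$ for all $v$ of level at least $1$.
\item[(c)] Either $\ell(\rho)=0$ or $\limsup_{r\to\infty}\beta(r)\le\eps_2$.
\end{itemize}
Then $\g(\la)\le\g$.
\end{lem}

\begin{proof}
Distances to centres of nodes refer to $\|\cdot\|$. Call $v=(k,x)$ \emph{crossed} if $G_v$ has a path from $Q_{\rho_k}(x)$ to a device at distance at least $2\rho_k$ from $x$. Suppose that $k\ge1$, that $v$ is crossed and that $L_v$ fails. For $s=1/2$ and $s=3/2$, the path has a vertex whose distance from $x$ lies in $[s\rho_k,s\rho_k+\rho_{k-1}]$. The nearest nodes of level $k-1$ are two separated children of $v$. For each such child $u$, follow the path from that vertex until it is first at distance at least $2\rho_{k-1}$ from the centre of $u$. This piece stays in $Q_u$. It is a path of $G_u$, because deleting other devices destroys no edge. So both children are crossed.

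Let $p_k$ be the supremum, over $v$ of level $k$, of the probability that $v$ is crossed or $Q_v$ is unstable. By (a), (b) and Lemma~\ref{lem-indep}(1), $p_0\le2\eps_2$ and $p_k\le2\eps_2+Kp_{k-1}^2$. Hence $p_k\le3\eps_2$ for all $k$.

Suppose that $G_\g(\X^\la)$ percolates with positive probability, and thus almost surely. With probability tending to one as $k\to\infty$, an infinite path starts in $Q_{\rho_k}$ and all nodes $(n,o)$ with $n>k$ are full. Stop the path when it is first at distance at least $2\rho_k$ from $o$. If the last edge has length at most $\rho_k$, then $(k,o)$ is crossed. Otherwise $\ell(\rho)>0$, and the length lies in $(\rho_{n-1},\rho_n]$ for some $n>k$. The edge then belongs to $G_{(n,o)}$. By \eqref{long-edge} its first end, which lies in $Q_{(k,o)}$, has power above $c_1\tau\g w\rho_k^d$. Such a device exists with probability at most $10^d\beta(\rho_k)$. By (c) we get $1\le(3+10^d)\eps_2$, which is false. As $G_\g(\X^\la)$ decreases in $\g$, the lemma follows.
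\end{proof}

\begin{lem}\label{lem-base}
For each $\rho$ there is $C_\rho\ge M_0$ such that {\rm(a)} holds whenever $w/\kappa\ge C_\rho$ and $\g w\ge C_\rho\,q(C_\rho\la)$.
\end{lem}

\begin{proof}
Tile $Q_\rho$ with finitely many cubes of diameter at most $\delta_o$. Choose $\eta>0$ such that, except with probability $\eps_2/3$, each tile has mass $0$ or at least $\eta$. If $C_\rho$ is large, then by \eqref{laplace} each tile of mass at least $\eta$ has $\Sigma>\eta w/4\ge\eta w/5+2\kappa$, except with probability $\eps_2/3$. On these two events, every interference in $G_{(0,o)}$ at a device in $Q_\rho$ is at least $\ell(\delta_o)\eta w/5$. By \eqref{quantile}, all powers in $Q_{10\rho}$ are at most $q(C_\rho\la)$, except with probability $(10\rho)^d/C_\rho\le\eps_2/3$. If also $C_\rho\tau\ell(\delta_o)\eta/5\ge\ell(0)$, then no device in $Q_\rho$ is reached.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general} Part {\rm(2)}]
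Take $\rho$ large with $\ell(\rho)=0$. Then (b) and (c) are trivial. Let $h=J(\la/M)$ with $M=C_\rho|B_\rho|$, and let $\kappa=h/\ell(0)$. For large $\la$,
\[
w/\kappa=\la\phi_h(0)\ge\la\Phi(h)/|B_\rho|=C_\rho .
\]
Lemmas~\ref{lem-criterion} and~\ref{lem-base} give $\g(\la)\le C_\rho q(C_\rho\la)/w\le\ell(0)q(C_\rho\la)/J(\la/M)$. Now use \eqref{S-q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general} Part {\rm(3)}]
We may assume that $s=\sup_{t\ge\la}q(t)/t$ is finite. Let $\g=M\la s/w$, where $c_1\tau M\ge1$. For $r\ge1$ and $t=c_1\tau M\la r^d\ge\la$ we have $c_1\tau\g wr^d=ts\ge q(t)$. So $\beta(r)\le1/(c_1\tau M)$ by \eqref{quantile}. In view of \eqref{Lv}, (b) and (c) hold if $\rho$ and $M$ are large. Fix such a $\rho$. If $M\ge C_\rho^2$, then $\g w=M\la s\ge C_\rho q(C_\rho\la)$, and (a) holds for large $\la$. Hence $\g(\la)\le Ms/\E[P_o\wedge\sqrt\la]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-tails}]
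We have $q(t)\asymp t^{1/\alpha}$, so $S(\la)\ge c\la^{1/\alpha}$ for large $\la$ by \eqref{S-q}. Uniformly in $u\in(0,1]$, the mean $\E[1\wedge uP_o]$ is comparable to $u$, $u\log(\e/u)$ or $u^\alpha$, for $\alpha>1$, $\alpha=1$ or $\alpha<1$. This gives the stated form of (F). Under (F) it also shows that $\Phi(h)$ has order $1/h$, $(\log h)/h$ or $h^{-\alpha}$. So $J(\la)$ has order $\la$, $\la\log\la$ or $\la^{1/\alpha}$, and Theorem~\ref{thm-general}(1) gives the lower bounds.

For $\alpha\ge1$ the upper bounds follow from Theorem~\ref{thm-general}(3), using $\E[P_o\wedge\sqrt\la]\asymp\log\la$ when $\alpha=1$. For $\alpha<1$ we use the bound $\g(\la)\le1/\tau$ of~\cite{DBT05}. Indeed, for $\tau\g\ge1$ a device is reached by at most one other, since each of two signals would have to exceed the other.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-order}}

The lower bound is Theorem~\ref{thm-general}(1) together with \eqref{J-linear}. Under (R1), Theorem~\ref{thm-general}(3) gives $\g(\la)\le Cq(\la)/\la$, and $q(c\la)\asymp q(\la)$ for each fixed $c>0$. With \eqref{S-q}, this proves all claims in that case.

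Under (R2) or (R3) we apply Lemma~\ref{lem-criterion} with $\g=MS(M\la)/w$. This suffices because $w\ge c\la$. We take first $\rho$, then $M$, and then $\la$ large. Condition (a) follows from Lemma~\ref{lem-base} and \eqref{S-q}. Condition (c) holds because $t\,\P(P_o>t)\to0$. It remains to check (b).

Fix $v$ of level $k\ge1$ and put $r=\rho_{k-1}$. Suppose that $G_v$ has an edge longer than $r$. Let $j$ be an end of this edge with maximal power, and let $z$ be its cell. The signal that $j$ receives along the edge is at most $P_j\ell(r)$. Hence
\begin{equation}\label{strong-end}
P_j\ell(r)>\tfrac12\tau\g w\,\ell(\diam(z\cup z'))\qquad\text{for every rich cell }z'\subseteq Q_v .
\end{equation}

\subsubsection{Condition {\rm(R2)}}
Let $s_o=\max\{\nu,d\sigma\}$ and $s_*=(r/\nu)^{1/\nu}$, so that $s_o\le s_*\le r$ for large $\rho$. For a cell $z\subseteq Q_v$, let $\Delta_z\in[s_o,\infty]$ be the least $s\ge s_o$ such that some rich cell $z'\subseteq Q_v$ has $\diam(z\cup z')\le s$. For $s_o\le s\le r$, at least $cs$ cells $z'\subseteq Q_v$ satisfy $\diam(z\cup z')\le s$ and have centres at mutual $\|\cdot\|$-distance at least $4\sigma$. By Lemma~\ref{lem-indep}(1) and \eqref{poor},
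\[
\P(\Delta_z>s)\le\e^{-cs},\qquad s_o\le s\le r.
\]
So for large $\rho$, all cells of $Q_v$ have $\Delta_z\le s_*$, except with probability $Cr^d\e^{-cs_*}\le\eps_2/2$. Put $\bar\Delta_z=\Delta_z\wedge s_*$. Since $\Delta_z=s_o$ for rich $z$, the Cauchy--Schwarz inequality and \eqref{poor} give
\begin{equation}\label{moment}
\E\big[\La(z)\bar\Delta_z^{\nu d}\big]\le\sigma^ds_o^{\nu d}+\E\big[\La(z)^2\one\{z\text{ poor}\}\big]^{1/2}\,\E\big[\bar\Delta_z^{2\nu d}\big]^{1/2}\le C.
\end{equation}

Let $j$ and $z$ be as in \eqref{strong-end}, with $\Delta_z\le s_*$. Then $t=r/\Delta_z^\nu\ge\nu$. If $\tau M\ge2$, then (R2), \eqref{strong-end} and the definition of $S$ yield
\[
P_j\ell(\Delta_z)\ell(t)\ge P_j\ell(r)>\ell(\Delta_z)S(M\la)\ge\ell(\Delta_z)\ell(t)\,q(M\la t^d).
\]
Therefore $P_j>q(M\la r^d\bar\Delta_z^{-\nu d})$. Adding a device can only decrease $\bar\Delta_z$, which raises this threshold. By the Mecke formula, \eqref{quantile} and \eqref{moment}, the expected number of devices in $Q_v$ that exceed the threshold of their cell is at most
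\[
\sum_{z\subseteq Q_v}\frac{\E\big[\la\La(z)\bar\Delta_z^{\nu d}\big]}{M\la r^d}\le\frac CM .
\]
So (b) holds for large $M$.

\subsubsection{Condition {\rm(R3)}}
We may assume that $\ell$ is positive everywhere, since otherwise (R2) holds. For large $\rho$, the node $v$ is full except with probability $\eps_2/3$.

If the cell of $j$ is rich and $\tau M\ell(d\sigma)\ge2$, then \eqref{strong-end} gives $P_j\ell(r)>S(M\la)$, and so $P_j>q(M\la r^d)$. The box $Q_v$ contains such a device with probability at most $1000^d/M\le\eps_2/3$.

If the cell of $j$ is poor and $v$ is full, then $P_j>c_1\tau\g wr^d$ by \eqref{long-edge}. Every cell has mass at least $4$, so \eqref{laplace} gives $\E[\La(z)\one\{z\text{ poor}\}]\le C\e^{-c\sqrt\la}$. A poor cell stays poor when a device is removed. By the Mecke formula and Markov's inequality, the expected number of devices of such power in poor cells of $Q_v$ is at most
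\[
Cr^d\la\,\e^{-c\sqrt\la}\,\frac{\E[P_o]}{c_1\tau MS(M\la)r^d}.
\]
This tends to zero as $\la\to\infty$, uniformly in $r$. So (b) holds, and the theorem is proved.\qed

\subsection{Proof of Proposition~\ref{prop-counter}}

Let $\Pi$ be a PPP of unit intensity and let $\La(\dd x)=c_o(1+\Pi(B_1(x)))^{-1}\dd x$, where $c_o$ is the normalizing constant. This measure is finitely dependent and has a bounded, positive density. Put $\bar\ell(r)=1\wedge r^{-d-1}$ and
\[
H_n=\Big\{y\colon\int\bar\ell(|z-y|)\,\La(\dd z)\le1/n\Big\},\qquad n\ge1.
\]
With positive probability $\Pi$ is so dense throughout a large ball that $o\in H_n$. Hence Lemma~\ref{lem-long} applies to $H_n$. Its constants $r_{H_n}$ and $C_n=C_{H_n}$ do not depend on $\ell$ or $\mu$, which we now construct.

Choose $r_n\ge r_{H_n}$ recursively such that
\[
\int_{|z|>r_n/(4d)}\bar\ell(|z|)\,\dd z\le1/n\qquad\text{and}\qquad r_{n+1}>r_n':=(nC_n)^{1/d}r_n .
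\]
Let $\ell$ interpolate linearly between the values
\[
\ell(0)=\bar\ell(r_1),\qquad\ell(r_n)=4^{-n}\bar\ell(r_{n+1}),\qquad\ell(r_n')=\ell(r_n)/2 .
\]
Then $\ell$ is strictly decreasing, and $\ell(r)\le\bar\ell(r)\le1\wedge r^{-d}$. Put $p_0=0$ and $p_n=(p_{n-1}+n)/\ell(r_n)$. Put $u_1=1$ and $u_n=u_{n-1}\exp(-p_n^2)$ for $n\ge2$. Let $\P(P_o=p_n)=u_n-u_{n+1}$ for $n\geq 1$. Then $P_o$ has all exponential moments, and $q=p_n$ on $[1/u_n,1/u_{n+1})$. Consequently
\[
S(\la)=\sup_{k\ge1}p_k\,\ell\big((\la u_k)^{-1/d}\big).
\]

Let $\la_n=1/(nu_nr_n^d)$. Since $p_n\ge nr_n^d$, we have $\la_n\ge\exp(p_n^2)/p_n\to\infty$ for $n\ge 2$. In $S(n\la_n)$, the term $k=n$ equals $p_n\ell(r_n)=p_{n-1}+n$. The terms with $k<n$ are at most $p_{n-1}$, and those with $k>n$ are at most $p_ku_k/u_n\le1$. Thus $S(n\la_n)=p_n\ell(r_n)\ge n$.

Finally we apply Lemma~\ref{lem-long} with $H_n$, $\la_n$, $r=r_n'$ and $h=\la_n\E[P_o]/(n\eps_1)$. Its hypotheses hold because $\phi_h\le\E[P_o]\bar\ell/h$. As $\la_n(r_n')^d/C_n=1/u_n$, we obtain
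\[
\la_n\g(\la_n)\ge\frac{n\eps_1}{2\tau\E[P_o]}\Big(\frac{S(n\la_n)}2-\tau N_o\Big).
\]
Since $S(C\la_n)\le S(n\la_n)$ for $n\ge C$, the proposition follows.\qed

\subsection{Proof of Theorem~\ref{thm-exact}}

Write $m=\E[P_o]\|\ell\|_1$ and $s(\la)=\ell(0)q(\la)-\tau N_o$. By assumption, $s(\la)\asymp q(\la)$. For fixed $\rho$, as $\la\to\infty$,
\begin{equation}\label{LLN}
\sup_{y\in Q_{10\rho}}\Big|\frac1\la\sum_{X_i\in Q_{10\rho}}P_i\ell(|X_i-y|)-\E[P_o]\int_{Q_{10\rho}}\ell(|z-y|)\,\dd z\Big|\to0\quad\text{in probability.}
\end{equation}
For each fixed $y$ this is the law of large numbers. The convergence is uniform because $\ell$ is uniformly continuous and $\la^{-1}\sum_{X_i\in Q_{10\rho}}P_i$ has bounded mean.

For the lower bound, fix $\delta,r>0$ and put $h=\delta\la$ and $h'=(m+\delta)\la$. Since $\la\phi_h\le\E[P_o]\ell/\delta$, condition \eqref{far} holds for some large $\rho$ and all $\la$. By \eqref{LLN}, condition \eqref{near} holds for large $\la$. Lemma~\ref{lem-short} and slow variation give
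\[
(m+2\delta)\tau\la\g(\la)\ge\ell(r)q(\la/M)-\tau N_o=s(\la)-\big(\ell(0)-\ell(r)+o(1)\big)q(\la).
\]
Letting $\la\to\infty$ and then $r,\delta\downarrow0$ yields $\liminf_{\la\to\infty}m\tau\la\g(\la)/s(\la)\ge1$.

For the upper bound, fix $\delta>0$ and let $\g=(1+\delta)s(\la)/(m\tau\la)$. We verify the conditions of Lemma~\ref{lem-criterion}. For large $\la$ we have $c_1\tau\g w\ge c_2q(\la)$, where $c_2>0$ does not depend on $\rho$. Also $q(2t)\le\sqrt2\,q(t)$ for large $t$, so $q(u\la)\le2\sqrt u\,q(\la)$ for all $u\ge1$ and large $\la$. If $\rho$ is large, then for $r\ge\rho$ we may take $u=(c_2r^d/2)^2$, and \eqref{quantile} gives
\[
\beta(r)\le\la r^d\,\P(P_o>q(u\la))\le4c_2^{-2}r^{-d}.
\]
By \eqref{Lv}, conditions (b) and (c) hold for large $\rho$. We fix such a $\rho$ that also satisfies
\[
(1+\delta)\,\E[P_o]\int_{Q_{9\rho}}\ell(|z|)\,\dd z>(1+\delta/2)\,m .
\]

Let $M=2(10\rho)^d/\eps_2$. Except with probability $\eps_2/2$, all powers in $Q_{10\rho}$ are at most $q(M\la)=(1+o(1))q(\la)$. This is $o(\la)$, so omitting two devices does not affect \eqref{LLN}. Hence for large $\la$, with probability at least $1-\eps_2$, every transmission in $G_{(0,o)}$ to a device in $Q_\rho$ has the following two properties. The signal minus $\tau N_o$ is at most $(1+o(1))s(\la)$, and $\tau\g$ times the interference is at least $(1+\delta/2)s(\la)$. So \eqref{SINR} fails for all of them, and (a) holds. Thus $\g(\la)\le(1+\delta)s(\la)/(m\tau\la)$ for large $\la$. As $\delta>0$ was arbitrary, the theorem follows.\qed

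\end{document}
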